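\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xs}{\mathbf{X}^{\mathrm{st}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\FS}{\mathbf{F}^{\mathrm{SHE}}}
\newcommand{\FK}{\mathbf{F}^{\mathrm{KPZ}}}

\title{\textbf{A short proof of the space-time fluctuation theorem for the SHE and the KPZ equation in the whole $L^{2}$-regime for $d\geq 3$}}
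\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang identified the multi-point fluctuations of the mollified stochastic heat equation (SHE) and Kardar--Parisi--Zhang (KPZ) equation around their stationary solutions, in dimensions $d\geq3$ and up to the $L^2$-critical point. We give a short, self-contained proof of this theorem that uses only second moments. Gaussianity comes from the mild equation and the ergodicity of white noise. The one quantitative estimate follows from the pigeonhole principle.

\medskip\noindent
\textsl{Keywords}: stochastic heat equation; Kardar--Parisi--Zhang equation; continuous directed polymer.
\end{abstract}

\tableofcontents

\section{Introduction}
The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ} is the standard continuum model of a randomly growing interface. With $\xi$ a space-time white noise, its solution $\mathbf H$ and the exponential $\X=e^{\mathbf H}$ formally satisfy
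\[
\partial_t\mathbf H=\tfrac12\Delta\mathbf H+\tfrac12|\nabla\mathbf H|^2-\infty+\beta\xi,
\qquad
\partial_t\X=\tfrac12\Delta\X+\beta\X\xi .
\]
The second equation is the stochastic heat equation (SHE). We work in dimensions $d\geq3$, where neither equation has a direct meaning and the noise has to be smoothed and weakened.

\subsection{The mollified equations.}
Let $\xi$ be a white noise on $\R^d\times\R$, negative times included. Fix an even probability density $\phi\in C_c^\infty(\R^d)$, and put
\[
\phi_\eps:=\eps^{-d}\phi(\cdot/\eps),\qquad
\xi_\eps(\cdot,t):=\phi_\eps*\xi(\cdot,t),\qquad
\beta_\eps:=\beta\eps^{\frac{d-2}{2}} .
\]
The mollified SHE is the It\^o equation
\begin{equation}\label{eq:SHE}
\partial_t\X_\eps=\tfrac12\Delta\X_\eps+\beta_\eps\X_\eps\xi_\eps,\qquad \X_\eps(\cdot,0)\equiv1,
\end{equation}
and $\log\X_\eps$ solves the mollified KPZ equation. The \emph{$L^2$-regime} is the range $0<\beta<\beta_{L^2}$, where
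\[
\beta_{L^2}:=\sup\Bigl\{\beta>0:\ \sup_{\eps,x,t}\E[\X_\eps(x,t)^2]<\infty\Bigr\}.
\]
In this regime, moving the initial time in \eqref{eq:SHE} to $-\infty$ produces a stationary solution $\Xs_\eps$.

\subsection{Overview of the result and its proof.}
Wang \cite{Wang} determined the size and the law of the gap between $\X_\eps$ and $\Xs_\eps$.

\begin{theorem}[Wang; informal version]
Throughout the $L^2$-regime, $\eps^{-\frac{d-2}{2}}(\log\Xs_\eps-\log\X_\eps)$ converges at finitely many space-time points to a Gaussian field. Without the logarithms, the limit is that field multiplied by independent i.i.d.\ weights.
\end{theorem}

The proof in \cite{Wang} is organized around an asymptotic decomposition of $\Xs_\eps-\X_\eps$ into two independent factors. It imports two results from \cite{CNN}: the Gaussian free field limit of the stationary solution, which rests on a local limit theorem for polymers, and negative moment bounds. It then needs bounds and asymptotics for Brownian-bridge functionals, obtained by series expansions and rearrangement. The logarithm is handled with moments of order $2+\delta$, obtained by hypercontractivity.

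We keep Wang's decomposition and use none of these inputs. Two observations replace them.
\begin{enumerate}[label=(\roman*)]
\item The term $\beta\Xs_\eps\xi_\eps$ is asymptotically a white noise. Its quadratic variation is an average of an integrable stationary field, so no rate of decorrelation and no higher moment is needed.
\item The error in the decomposition is bounded by the Newtonian energy of a signed measure, and this energy vanishes by dominated convergence. The domination comes from the fact that, among $n$ equal time blocks, one carries at most a fraction $1/n$ of the overlap of two Brownian paths.
\end{enumerate}
The logarithm is then linearized in probability, which requires no further estimate.

\paragraph{Organization.}
Section~\ref{sec:main} states the theorem, constructs $\Xs_\eps$ and discusses earlier work. Section~\ref{sec:heur} explains the idea. Section~\ref{sec:outline} deduces the theorem from three statements, which are proved in Sections~\ref{sec:gauss}--\ref{sec:functional}.

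\section{Main result}\label{sec:main}
Write $G_t(x):=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $R:=\phi*\phi$. Under $\bE_{z,0}$, let $B$ and $B'$ be independent standard Brownian motions started at $z$ and $0$. Set $D:=B-B'$ and
\[
L(T):=\beta^2\int_0^TR(D(s))\,ds,\qquad
h(z):=\bE_{z,0}\bigl[e^{L(\infty)}\bigr],\qquad
\gamma^2:=\beta^2\int_{\R^d}R(z)h(z)\,dz .
\]
Since $D/\sqrt2$ is a standard Brownian motion, $\gamma$ is the constant $\gamma(\beta)$ of \cite{Wang}. \emph{From now on, $d\geq3$ and $0<\beta<\beta_{L^2}$.}

\subsection{Multi-point fluctuations.}
For $x\in\R^d$ and $t>0$, define
\[
\FS_\eps(x,t):=\eps^{-\frac{d-2}{2}}\bigl(\Xs_\eps(x,t)-\X_\eps(x,t)\bigr),\qquad
\FK_\eps(x,t):=\eps^{-\frac{d-2}{2}}\log\frac{\Xs_\eps(x,t)}{\X_\eps(x,t)} .
\]

\begin{theorem}[{\cite[Theorem 2.1]{Wang}}]\label{thm:main}
Let $d\geq3$ and $0<\beta<\beta_{L^2}$. As $\eps\to0$, in the sense of finite-dimensional distributions on $\R^d\times(0,\infty)$,
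\[
\FS_\eps\longrightarrow\bZ\cdot\U\qquad\text{and}\qquad\FK_\eps\longrightarrow\U ,
\]
where $\bZ$ and $\U$ are independent fields with the following laws.
\begin{itemize}
\item The variables $\bZ(x,t)$ are i.i.d.\ copies of the limiting partition function $\Z_\infty$ of Section~\ref{sec:stat}.
\item $\U(\cdot,t)=G_t*\U_0$ is the heat flow of a centered Gaussian field $\U_0$ with covariance $\gamma^2\int_0^\infty G_{2s}(x-x')\,ds$. In other words, $\U$ is centered Gaussian with
\begin{equation}\label{eq:cov}
\E[\U(x,t)\U(x',t')]=\gamma^2\int_0^\infty G_{2s+t+t'}(x-x')\,ds .
\end{equation}
\end{itemize}
\end{theorem}

In \cite{Wang}, $\phi$ is also required to be symmetric-decreasing. We do not use this assumption.

\subsection{Stationary solutions.}\label{sec:stat}
We follow the construction of \cite{MSZ,CCM20}. The partition function of the continuous directed polymer is the positive martingale
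\[
\Z_T(\xi):=\bE_0[\Phi_T(B;\xi)],\qquad
\Phi_T(B;\xi):=\exp\Bigl(\beta\int_0^T\xi_1(B(s),s)\,ds-\tfrac12\beta^2R(0)T\Bigr),
\]
where $\bE_0$ averages over a Brownian motion from the origin. For two fixed paths, a Gaussian computation gives
\begin{equation}\label{eq:replica}
\E[\Phi_T(B;\xi)\Phi_T(B';\xi)]=e^{L(T)} .
\end{equation}
Each field $\xi^{(\eps,x,t)}(y,s):=\eps^{\frac{d+2}{2}}\xi(x+\eps y,t-\eps^2s)$ is again a white noise. By the Feynman--Kac formula \cite{BC,MSZ}, the solution of the equation in \eqref{eq:SHE} started from $1$ at time $r$ is
\[
\X_{\eps,r}(x,t)=\Z_{(t-r)/\eps^2}\bigl(\xi^{(\eps,x,t)}\bigr),\qquad t\geq r .
\]
In particular $\X_\eps=\X_{\eps,0}$. By \eqref{eq:replica}, $\sup_T\E[\Z_T^2]=h(0)$. This quantity increases with $\beta$, so it is finite for every $\beta<\beta_{L^2}$. Hence $\Z_T$ converges a.s.\ and in $L^2$ to a limit $\Z_\infty$, and we define
\[
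\Xs_\eps(x,t):=\Z_\infty\bigl(\xi^{(\eps,x,t)}\bigr),\qquad (x,t)\in\R^d\times\R .
\]
This field is the a.s.\ limit of $\X_{\eps,r}$ as $r\to-\infty$ along the integers, so it has a predictable version, which we use. It is positive \cite{MSZ}; a proof is included in Section~\ref{sec:KPZ}.

By \eqref{eq:replica} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:h}
\E[\Xs_\eps(y,s)\Xs_\eps(y+\eps z,s)]=\E[\Z_\infty(\xi)\Z_\infty(\xi(\cdot+z,\cdot))]=h(z)\leq h(0).
\end{equation}
Fix an integer $n\geq2$ so large that $p:=n/(n-1)$ satisfies $\sqrt p\,\beta<\beta_{L^2}$. Applying \eqref{eq:h} with $\sqrt p\,\beta$ in place of $\beta$, we get
\begin{equation}\label{eq:K}
h(0)\leq K:=\sup_{z\in\R^d}\bE_{z,0}\bigl[e^{pL(\infty)}\bigr]<\infty .
\end{equation}

Stochastic integrals are those of Walsh \cite{Walsh}. For predictable $H$, the integral $\iint H\xi_\eps\,dy\,ds$ is the terminal value of a continuous $L^2$-martingale with total quadratic variation
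\begin{equation}\label{eq:QV}
\iiint R(z)H(y,s)H(y+\eps z,s)\,dz\,dy\,ds ,
\end{equation}
provided that \eqref{eq:QV}, with $|H|$ in place of $H$, has finite mean.

Finally, for $t>0$ and $T:=t/\eps^2$, introduce the unnormalized endpoint measure of the polymer,
\begin{equation}\label{eq:mu}
\mu_\eps^{x,t}(A):=\bE_0\bigl[\Phi_T(B;\xi^{(\eps,x,t)});\ x+\eps B(T)\in A\bigr].
\end{equation}
It depends only on the noise at times in $(0,t)$, and its total mass is $\X_\eps(x,t)$.

\begin{lemma}\label{lem:stat}
For $\eps>0$, $x\in\R^d$ and $t>0$, almost surely,
\begin{align}
\Xs_\eps(x,0)&=1+\beta_\eps\int_{-\infty}^0\int_{\R^d}G_{-s}(x-y)\Xs_\eps(y,s)\xi_\eps(y,s)\,dy\,ds,\label{eq:mild}\\
\Xs_\eps(x,t)&=\int_{\R^d}\Xs_\eps(y,0)\,\mu_\eps^{x,t}(dy).\label{eq:markov}
\end{align}
\end{lemma}

\begin{proof}
Let $r<0$, and extend $\X_{\eps,r}$ by zero before time $r$. Both identities hold for $\X_{\eps,r}$: the first is the mild form of the equation, and the second is the Markov property of $B$ at time $T$. The quantity $\E[(\Xs_\eps-\X_{\eps,r})(y,s)^2]$ does not depend on $y$, is at most $K$, and vanishes as $r\to-\infty$. Since $d\geq3$,
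\[
\int_0^\infty\!\!\int_{\R^d}R(z)G_{2s}(\eps z)\,dz\,ds=c_d\int_{\R^d}R(z)|\eps z|^{2-d}\,dz<\infty .
\]
So the first identity passes to the limit in $L^2$, by \eqref{eq:QV} and dominated convergence. The second passes to the limit in $L^1$, because $\mu_\eps^{x,t}$ has mean mass one and is independent of the noise at negative times.
\end{proof}

\subsection{Related literature and comments.}
Comets, Cosco and Mukherjee \cite{CCM24} proved the KPZ half of Theorem~\ref{thm:main} for small $\beta$. For the lattice polymer at a single point, the result is due to Comets and Liu \cite{CL} for small $\beta$, and to Cosco and Nakajima \cite{CN} in the whole $L^2$-regime. The only earlier proof of the full theorem known to us is that of \cite{Wang}. That paper also treats stable convergence and spatial averages, which we do not revisit.

The decomposition \eqref{eq:decomp}, and the use of the independence of its two factors, are Wang's. The linearization of the logarithm appears in \cite{CN,Wang}. Approximation by variables that see only a bounded region of the noise, as in Lemma~\ref{lem:mix}, is standard; it is used for partition functions in \cite{CNN,Wang}.

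Proposition~\ref{prop:gauss} is a form of the Edwards--Wilkinson limit. In the whole $L^2$-regime, that limit was obtained in \cite{CNN} by a martingale central limit theorem in the time of the polymer, and on the lattice in \cite{LZ} by chaos expansions. We run the martingale in the opposite direction, that of the equation. Dunlap and Graham \cite{DG} do this in dimension two, using moments above the second. The picture of solution times noise as an effective white noise appears in Gu and Li \cite{GL}, who treat small $\beta$ by Malliavin calculus.

Step~2 of Section~\ref{sec:energy} is a version of the classical second-moment proof that the polymer is diffusive; see Bolthausen \cite{Bolt}. Bounds like Lemma~\ref{lem:density} are known \cite{Vargas,CNN,Wang}. Wang selects a long time gap in each term of a series expansion, and absorbs the loss by raising $\beta$. Our proof makes a similar trade directly on the path.

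\section{Heuristic arguments}\label{sec:heur}
The difference $\Xs_\eps-\X_\eps$ solves a linear equation with initial datum $\Xs_\eps(\cdot,0)-1$. So $\FS_\eps(x,t)$ is the integral of a field built from negative times against the measure $\mu_\eps^{x,t}$, which is built from positive times. By \eqref{eq:mild}, this field is the heat flow of the noise $\beta\Xs_\eps\xi_\eps$. If that noise behaves like white noise, the field feels a measure only through its Newtonian energy, that is, its squared $\dot H^{-1}$ norm.

The density of $\mu_\eps^{x,t}$ oscillates on the scale $\eps$, but the energy does not see these oscillations. The density is bounded in $L^2$, and by diffusivity it is weakly close to $\X_\eps(x,t)G_t(x-\cdot)$. Together, these two facts give closeness in energy. The factor $\X_\eps(x,t)$ then comes out of the integral, and it cancels when logarithms are taken.

\section{Outline of the proof}\label{sec:outline}
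In this section we prove Theorem~\ref{thm:main} from Proposition~\ref{prop:energy}, Proposition~\ref{prop:gauss} and Lemma~\ref{lem:mix}. Fix distinct points $(x_j,t_j)\in\R^d\times(0,\infty)$, $1\leq j\leq M$.

\subsection{Fluctuations of the mollified SHE.}

\paragraph{Step 1: The effective noise.}
For deterministic $g\in L^2(\R^d\times\R_-)$, set
\[
I_\eps(g):=\beta\int_{-\infty}^0\int_{\R^d}g(y,s)\Xs_\eps(y,s)\xi_\eps(y,s)\,dy\,ds .
\]
By \eqref{eq:QV}, \eqref{eq:h} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:iso}
\E[I_\eps(g)^2]=\beta^2\iiint R(z)h(z)\,g(y,s)g(y+\eps z,s)\,dy\,ds\,dz\leq\gamma^2\|g\|_2^2 .
\end{equation}
Define the following fields, which depend only on the noise at negative times:
\[
\N_\eps(\cdot,0):=\eps^{-\frac{d-2}{2}}\bigl(\Xs_\eps(\cdot,0)-1\bigr),\qquad
\N_\eps(\cdot,t):=G_t*\N_\eps(\cdot,0).
\]
For a finite signed measure $\nu$ on $\R^d$, let $\mathcal E(\nu):=\int_0^\infty\|G_s*\nu\|_2^2\,ds$ be its Newtonian energy. Suppose that $\nu$ is deterministic with finite energy, and integrate \eqref{eq:mild} against $\nu$. The stochastic Fubini theorem \cite[Theorem 2.6]{Walsh} applies, since the integral in \eqref{eq:mild} has finite variance that does not depend on $x$. It gives $\int\N_\eps(y,0)\,\nu(dy)=I_\eps(g)$ with $g(\cdot,s)=G_{-s}*\nu$. In particular,
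\begin{equation}\label{eq:N}
\N_\eps(x,t)=I_\eps(g_{x,t}),\qquad g_{x,t}(y,s):=G_{t-s}(x-y),
\end{equation}
and, by \eqref{eq:iso},
\begin{equation}\label{eq:energybound}
\E\Bigl[\Bigl(\int\N_\eps(y,0)\,\nu(dy)\Bigr)^2\Bigr]\leq\gamma^2\mathcal E(\nu).
\end{equation}

\paragraph{Step 2: Asymptotic decomposition.}
Fix $x\in\R^d$ and $t>0$. By \eqref{eq:markov}, $\FS_\eps(x,t)=\int\N_\eps(y,0)\,\mu_\eps^{x,t}(dy)$. Therefore
\[
\FS_\eps(x,t)-\X_\eps(x,t)\N_\eps(x,t)=\int\N_\eps(y,0)\,\nu_\eps(dy),
\]
where
\begin{equation}\label{eq:nu}
\nu_\eps(dy):=\mu_\eps^{x,t}(dy)-\X_\eps(x,t)G_t(x-y)\,dy .
\end{equation}
The next statement is proved in Section~\ref{sec:energy}.

\begin{proposition}\label{prop:energy}
For every $x\in\R^d$ and $t>0$, $\E[\mathcal E(\nu_\eps)]\to0$ as $\eps\to0$.
\end{proposition}

Since $\nu_\eps$ is independent of $\N_\eps(\cdot,0)$, we may condition on $\nu_\eps$ and apply \eqref{eq:energybound}. This yields
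\begin{equation}\label{eq:decomp}
\FS_\eps(x,t)=\X_\eps(x,t)\N_\eps(x,t)+o(1)\qquad\text{in }L^2 .
\end{equation}

\paragraph{Step 3: Limits of the two factors.}
The following two statements are proved in Section~\ref{sec:gauss}.

\begin{proposition}\label{prop:gauss}
For every $g\in L^2(\R^d\times\R_-)$, $I_\eps(g)$ converges in law to $\mathcal N(0,\gamma^2\|g\|_2^2)$ as $\eps\to0$.
\end{proposition}

\begin{lemma}\label{lem:mix}
Let $Y$ be a measurable function of the white noise with $\E|Y(\xi)|<\infty$, and put $Y_\eps(x,t):=Y(\xi^{(\eps,x,t)})$. As $\eps\to0$:
\begin{enumerate}[label=(\roman*)]
\item the values of $Y_\eps$ at finitely many distinct points converge in law to i.i.d.\ copies of $Y(\xi)$;
\item for every $\psi\in C_c(\R^{d+1})$, $\int\psi Y_\eps\to\E[Y(\xi)]\int\psi$ in $L^1$.
\end{enumerate}
\end{lemma}

The map $I_\eps$ is linear, and $\gamma^2\langle g_{x,t},g_{x',t'}\rangle$ equals the right-hand side of \eqref{eq:cov}. So \eqref{eq:N}, Proposition~\ref{prop:gauss} and the Cram\'er--Wold device show that $(\N_\eps(x_j,t_j))_j$ converges in law to $(\U(x_j,t_j))_j$.

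Next, $\|\Xs_\eps(x_j,t_j)-\X_\eps(x_j,t_j)\|_{L^2}=\|\Z_\infty-\Z_{t_j/\eps^2}\|_{L^2}\to0$. So Lemma~\ref{lem:mix}(i) with $Y=\Z_\infty$ shows that $(\X_\eps(x_j,t_j))_j$ converges in law to $(\bZ(x_j,t_j))_j$.

The two vectors are independent for every $\eps$, because one uses negative times and the other positive times. They therefore converge jointly, to independent limits. Now \eqref{eq:decomp} gives $\FS_\eps\to\bZ\cdot\U$.

\subsection{Fluctuations of the mollified KPZ equation.}\label{sec:KPZ}

\paragraph{Step 1: Positivity.}
Since $\Phi_T>0$, the measure $\mu_1^{0,t}$ is a.s.\ equivalent to Lebesgue measure. By \eqref{eq:markov}, $\Xs_1(0,t)=0$ thus forces $\Xs_1(\cdot,0)=0$ a.e., and hence $\N_1(0,t)=-1$. By \eqref{eq:iso} and \eqref{eq:N},
\[
\mathbb P(\Z_\infty=0)\leq\E[\N_1(0,t)^2]\leq\gamma^2\int_0^\infty G_{2s+2t}(0)\,ds .
\]
Letting $t\to\infty$ shows that $\Z_\infty>0$ a.s.

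\paragraph{Step 2: Linearization.}
Evaluate all fields at one of the points $(x_j,t_j)$, and put $V_\eps:=\FS_\eps/\X_\eps$ and $a:=(d-2)/2$. By Step~1, $1/\X_\eps$ is tight as $\eps\to0$. So \eqref{eq:decomp} gives $V_\eps-\N_\eps\to0$ in probability, and in particular $V_\eps$ is tight. On the event $\{\eps^a|V_\eps|\leq\frac12\}$, whose probability tends to one,
\[
|\FK_\eps-V_\eps|=\eps^{-a}\bigl|\log(1+\eps^aV_\eps)-\eps^aV_\eps\bigr|\leq\eps^aV_\eps^2 .
\]
Thus $\FK_\eps-\N_\eps\to0$ in probability at each of the $M$ points, and so $\FK_\eps\to\U$. This proves Theorem~\ref{thm:main}.\qed

\section{Gaussian limit of the effective noise}\label{sec:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Every $\xi^{(\eps,x,t)}$ is a white noise. So replacing $Y$ by $\widetilde Y$ changes $Y_\eps(x,t)$ by exactly $\|Y-\widetilde Y\|_{L^1}$ in $L^1$, and both claims are preserved under $L^1$-limits of $Y$. By martingale convergence and truncation, we may therefore assume that $Y$ is bounded and depends only on the noise in a box $\{|y|\leq b,\ |s|\leq b\}$.

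Then $Y_\eps(x,t)$ depends only on $\xi$ in $\{|y-x|\leq\eps b,\ |s-t|\leq\eps^2b\}$. Hence the values at distinct points are independent once $\eps$ is small, which gives (i). In (ii) the means agree, and the variance
\[
\iint\psi(w)\psi(w')\operatorname{Cov}\bigl(Y_\eps(w),Y_\eps(w')\bigr)\,dw\,dw'
\]
tends to zero by bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The bound \eqref{eq:iso} is uniform in $\eps$, so by density we may take $g\in C_c^\infty(\R^d\times(-\infty,0))$. By \eqref{eq:QV}, $I_\eps(g)$ is the terminal value of a continuous martingale, started from $0$, with total quadratic variation
\[
Q_\eps=\beta^2\iiint R(z)\,g(y,s)g(y+\eps z,s)\,\Xs_\eps(y,s)\Xs_\eps(y+\eps z,s)\,dz\,dy\,ds .
\]
By \eqref{eq:h}, replacing $g(y+\eps z,s)$ with $g(y,s)$ changes $Q_\eps$ by $O(\eps)$ in $L^1$. The resulting expression is $\int g^2Y_\eps$, where
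\[
Y(\xi):=\beta^2\int_{\R^d}R(z)\,\Z_\infty(\xi)\Z_\infty(\xi(\cdot+z,\cdot))\,dz\geq0,\qquad\E[Y(\xi)]=\gamma^2 .
\]
Lemma~\ref{lem:mix}(ii) now gives $Q_\eps\to\sigma^2:=\gamma^2\|g\|_2^2$ in $L^1$.

By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, $I_\eps(g)=W_\eps(Q_\eps)$ for a standard Brownian motion $W_\eps$ on an enlarged probability space. The law of $W_\eps$ does not depend on $\eps$, and its paths are continuous. Hence $W_\eps(Q_\eps)-W_\eps(\sigma^2)\to0$ in probability, and $W_\eps(\sigma^2)$ has law $\mathcal N(0,\sigma^2)$.
\end{proof}

\section{Energy of the endpoint measure}\label{sec:energy}
We prove Proposition~\ref{prop:energy}. By translation invariance, take $x=0$. Write $\mu:=\mu_\eps^{0,t}$, $T:=t/\eps^2$ and
\[
m_\eps(s):=\E\|G_s*\nu_\eps\|_2^2,\qquad\text{so that}\qquad\E[\mathcal E(\nu_\eps)]=\int_0^\infty m_\eps(s)\,ds .
\]
We apply dominated convergence to this integral. By \eqref{eq:replica} and \eqref{eq:mu}, for every bounded Borel function $k$,
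\begin{equation}\label{eq:twopoint}
\E\iint k(y,y')\,\mu(dy)\mu(dy')=\bE_{0,0}\bigl[e^{L(T)}k(\eps B(T),\eps B'(T))\bigr].
\end{equation}

\paragraph{Step 1: Domination.}
We use the following estimate, proved in Section~\ref{sec:functional}.

\begin{lemma}\label{lem:density}
With $n$ and $K$ as in \eqref{eq:K}, for all $T>0$ and all Borel $f\geq0$,
\[
\bE_{0,0}\bigl[e^{L(T)}f(D(T))\bigr]\leq nK^2(4\pi T/n)^{-d/2}\|f\|_1 .
\]
\end{lemma}

By \eqref{eq:twopoint},
\[
\E\|G_s*\mu\|_2^2=\bE_{0,0}\bigl[e^{L(T)}G_{2s}(\eps D(T))\bigr].
\]
The right-hand side is at most $K(4\pi s)^{-d/2}$. Since $\|G_{2s}(\eps\,\cdot)\|_1=\eps^{-d}$, Lemma~\ref{lem:density} also bounds it by $nK^2(4\pi t/n)^{-d/2}$. For the second term in \eqref{eq:nu}, we have $\E\|\X_\eps(0,t)G_{s+t}\|_2^2\leq K(4\pi(s+t))^{-d/2}$. Hence
\[
m_\eps(s)\leq C(s+t)^{-d/2}
\]
with $C$ independent of $\eps$ and $s$. This bound is integrable in $s$ because $d\geq3$.

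\paragraph{Step 2: Convergence for fixed $s>0$.}
Since $\mu$ has mass $\X_\eps(0,t)$, we have $G_s*\nu_\eps=\int(G_s(\cdot-y)-G_{s+t})\,\mu(dy)$. So $m_\eps(s)$ is given by \eqref{eq:twopoint} with
\[
k(y,y'):=G_{2s}(y-y')-G_{2s+t}(y)-G_{2s+t}(y')+G_{2s+2t}(0).
\]
This function is bounded and Lipschitz, and $\int k(y,y')G_t(y)\,dy=0$ for every $y'$.

Fix $\ell>0$ and let $\widetilde B:=B(T+\ell)-B(\ell)$. Then $\eps\widetilde B$ has density $G_t$ and is independent of $(L(\ell),B')$. Therefore
\[
\bE_{0,0}\bigl[e^{L(\ell)}k(\eps\widetilde B,\eps B'(T))\bigr]=0 .
\]
Subtract this from \eqref{eq:twopoint}, and use $L(\ell)\leq\beta^2\|R\|_\infty\ell$ and $\bE_{0,0}|B(T)-\widetilde B|\leq2\sqrt{d\ell}$. For $T\geq\ell$, we obtain
\[
m_\eps(s)\leq\|k\|_\infty\,\bE_{0,0}\bigl[e^{L(\infty)}-e^{L(\ell)}\bigr]
+2\eps\sqrt{d\ell}\;e^{\beta^2\|R\|_\infty\ell}\operatorname{Lip}(k).
\]
Let $\eps\to0$ and then $\ell\to\infty$. Since $h(0)<\infty$, we get $m_\eps(s)\to0$. Together with Step~1, this proves Proposition~\ref{prop:energy}.\qed

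\section{Exponential functionals of the overlap}\label{sec:functional}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
For Borel $f\geq0$, put $P_sf(z):=\bE_{z,0}[e^{pL(s)}f(D(s))]$. By \eqref{eq:K}, $P_s1\leq K$. By time reversal of Brownian motion, $\int P_sf=\int f\,P_s1$. Hence
\begin{equation}\label{eq:P}
\|P_sf\|_\infty\leq K\|f\|_\infty\qquad\text{and}\qquad\|P_sf\|_1\leq K\|f\|_1 .
\end{equation}
Cut $[0,T]$ into $n$ blocks of length $\tau:=T/n$, and let $L_i:=L(i\tau)-L((i-1)\tau)$. On every path, some $L_i$ is at most $L(T)/n$. Since $p=n/(n-1)$, this index satisfies $L(T)\leq p\,(L(T)-L_i)$. Thus
\[
e^{L(T)}\leq\sum_{i=1}^n e^{p(L(T)-L_i)} .
\]
In the $i$-th term, the $i$-th block carries no weight, and there $D$ moves freely with transition density $G_{2\tau}$. By the Markov property and \eqref{eq:P},
\begin{align*}
\bE_{0,0}\bigl[e^{p(L(T)-L_i)}f(D(T))\bigr]
&=P_{(i-1)\tau}\bigl(G_{2\tau}*P_{(n-i)\tau}f\bigr)(0)\\
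&\leq K\,\|G_{2\tau}\|_\infty\,\|P_{(n-i)\tau}f\|_1
\leq K^2(4\pi\tau)^{-d/2}\|f\|_1 .
\end{align*}
Summing over $i$ completes the proof.
\end{proof}

\end{document}
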